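\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\framed}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

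\begin{document}

\title[Correlation spectrum of Morse-Smale flows]{The correlation spectrum of Morse-Smale flows\\ via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dang and Rivi\`ere that a Morse-Smale flow has a discrete correlation spectrum on differential forms. In local Fourier series, a time average of the flow is a strictly triangular matrix up to a rapidly decaying error. The proof uses neither linearizing charts nor pseudodifferential operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth closed oriented manifold of dimension $n\geq1$, and let $\varphi^t$ be the flow of a smooth vector field $V$ on $M$. The way in which $\varphi^t$ transports a form $\psi_1\in\Omega^k(M)$ can be tested against a form $\psi_2\in\Omega^{n-k}(M)$. This leads to the \emph{correlation function} and to its Laplace transform,
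\begin{equation}\label{e:correlation}
\boxed{C_{\psi_1,\psi_2}(t):=\int_M\varphi^{-t*}(\psi_1)\wedge\psi_2,\qquad
\hat C_{\psi_1,\psi_2}(z):=\int_0^{+\infty}e^{-tz}C_{\psi_1,\psi_2}(t)\,dt.}
\end{equation}
The last integral converges on a half-plane $\re z>c$ which depends only on the flow. When it can be continued meromorphically, its poles form the \textbf{correlation (or Pollicott-Ruelle) spectrum}.

Such continuations were first obtained by Pollicott~\cite{Po} and Ruelle~\cite{Ru}, on a basic set of an Axiom~A flow and slightly beyond the imaginary axis. For Anosov flows, the whole plane was reached by Butterley-Liverani~\cite{BL} and Giulietti-Liverani-Pollicott~\cite{GLP}, and with microlocal tools by Faure-Sj\"ostrand~\cite{FS} and Dyatlov-Zworski~\cite{DZ16}. Dyatlov and Guillarmou~\cite{DG} treated forms supported near one basic set. For forms with arbitrary support, one must also control the orbits which travel from one basic set to another. Dang and Rivi\`ere did so for Morse-Smale flows that are $\mathcal C^1$-linearizable near their critical elements, first for gradient flows~\cite{DR0} and then in general~\cite{DR}. Meddane~\cite{Me} removed the linearization hypothesis and extended the result to Axiom~A flows with strong transversality.

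The proofs in~\cite{DR,Me} follow a common plan. One shows that the union of the conormals to the unstable manifolds is compact in $S^*M$, and one constructs invariant neighborhoods of this set. These are combined with an energy function on $M$ to produce a smooth escape function on $T^*M$. The escape function is then quantized, and the analysis of~\cite{FS} is applied.

The purpose of this article is to give a direct proof in which none of these steps occurs. From the dynamics we only retain that a nonzero covector annihilating $V$ cannot have a bounded orbit, which is an immediate consequence of transversality. Besides the stable manifold theorem, we use Fourier series, integration by parts and the analytic Fredholm theorem.

\section{Statement of the main results}\label{s:statements}

We fix a Riemannian metric on $M$ and write $|\cdot|$ for the norms of vectors and covectors. Forms are complex valued, $\cL_V$ is the Lie derivative, and $\mathcal D'^k(M)$ is the space of currents of degree $k$. The definition of Morse-Smale flows is recalled in Section~\ref{s:smale}.

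\subsection{Discrete correlation spectrum}

The following statements are Theorems~2.1 and~2.2 of~\cite{DR}, without the linearization hypothesis.

\framed{
\begin{theo}[Resonances]\label{t:main1}
Assume that $\varphi^t$ is a smooth Morse-Smale flow, and fix $0\leq k\leq n$. For all $(\psi_1,\psi_2)\in\Omega^k(M)\times\Omega^{n-k}(M)$, the function $\hat C_{\psi_1,\psi_2}$ continues meromorphically to $\IC$. The set $\cR_k(V)$ of points which are a pole of at least one of these functions has no accumulation point in $\IC$.
\end{theo}}

By its definition, $\cR_k(V)$ is the minimal set containing all the poles. The polar parts have the following structure.

\begin{theo}[Resonant states]\label{t:main2}
Under the same assumptions, let $z_0\in\cR_k(V)$. There are an integer $m=m_k(z_0)\geq1$ and a finite rank linear map $\pi_{z_0}^{(k)}:\Omega^k(M)\to\mathcal D'^k(M)$ such that $(\cL_V+z_0)^m\pi_{z_0}^{(k)}=0$ and, for all $\psi_1,\psi_2$, the difference
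$$\hat C_{\psi_1,\psi_2}(z)-\sum_{l=1}^{m}(-1)^{l-1}\frac{\big\langle(\cL_V+z_0)^{l-1}\pi_{z_0}^{(k)}\psi_1,\psi_2\big\rangle}{(z-z_0)^l}$$
is holomorphic near $z_0$.
\end{theo}

\subsection{About the proofs of Theorems~\ref{t:main1} and~\ref{t:main2}}

It costs nothing to work on a smooth complex vector bundle $\cE\to M$ of rank $r$, with a linear operator $P$ on smooth sections such that $P(f\psi)=V(f)\psi+fP\psi$ for every $f\in\mathcal C^\infty(M)$. This covers $\cL_V$ on $k$-forms, as well as the twisted operators $d^\nabla\iota_V+\iota_Vd^\nabla$ of~\cite{DR}. In a local trivialization, $P$ is $V$ plus a matrix valued function. By the method of characteristics, the group $U_t=e^{-tP}$ therefore has the form
\begin{equation}\label{e:group}
(U_t\psi)(\varphi^t(x))=B(t,x)\psi(x),
\end{equation}
where the linear map $B(t,x):\cE_x\to\cE_{\varphi^t(x)}$ is smooth in $(t,x)$. This group is strongly continuous on each Sobolev space $H^s=H^s(M,\cE)$, and $\|U_t\|_{L^2\to L^2}\leq Ce^{ct}$ for $t\geq0$ and some $C,c>0$. We set
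$$R(z):=\int_0^{+\infty}e^{-tz}U_t\,dt:L^2\to L^2,\qquad\re z>c.$$
Both theorems will be deduced from the next one.

\begin{theo}\label{t:resolvent}
Assume that $\varphi^t$ is a smooth Morse-Smale flow. For every $\sigma>0$, there is an integer $s\geq1$ such that $R(z):H^s\to H^{-s}$ continues meromorphically to $\re z>-\sigma$, with singular Laurent coefficients of finite rank.
\end{theo}

Here is the mechanism. Let $A(z)$ be an average of $e^{-tz}U_t$ over a late time interval. To continue $R(z)$, it suffices to invert $\Id-A(z)$. Up to negligible terms, $A(z)$ moves Fourier modes along the arrows of a directed graph. Transversality implies that the size of the frequency has \emph{no local maximum} along a path in this graph: once it has stopped decreasing, it increases forever. List the modes of decreasing frequency from high to low, and after them the modes of increasing frequency from low to high. In this order the matrix of $A(z)$ is strictly triangular, and a geometric weight makes such a matrix as small as we wish.

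Several ingredients come from earlier work. The relation between transversality and the absence of bounded cotangent orbits is due to Ma\~n\'e~\cite{Ma1}. The compactness argument of Lemma~\ref{l:growth} is classical for linear flows without bounded orbits~\cite{SS,Se,Ma2}. Baladi and Tsujii~\cite{BT07,BT08} introduced the splitting of a transfer operator, according to a relation between dyadic frequency blocks, into a small triangular part and a part controlled by integration by parts. Weighted spaces of Fourier coefficients were used by Faure and Roy~\cite{FR}, and escape functions of low regularity by J\'ez\'equel~\cite{Je}. A time averaged parametrix as in~\eqref{e:renewal} is used by Guedes Bonthonneau, Guillarmou, Hilgert and Weich~\cite{BGHW}. The step for which we know no precedent is Lemma~\ref{l:escape}. There the escape function is read off from the graph itself, so that no invariant cones, conormal sets or filtration have to be found.

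\begin{rema}
The constructions of~\cite{DR,Me} also provide spaces of currents on which the flow acts as a semigroup, and microlocal information on the resonant states. These are not part of Theorems~\ref{t:main1} and~\ref{t:main2}, and we do not recover them. Our spaces are spaces of sequences, on which only the averaged operator is made to act.
\end{rema}

\subsection{Organization of the article}
Section~\ref{s:smale} isolates the one property of Morse-Smale flows that we need, and Section~\ref{s:cotangent} turns it into a growth estimate for covectors. In Section~\ref{s:escape}, we define the graph of Fourier modes and its escape function. The three theorems are proved in Section~\ref{s:spaces}.

\section{Review on Morse-Smale flows}\label{s:smale}

For a closed invariant set $\Lambda$, denote by $W^s(\Lambda)$ (resp. $W^u(\Lambda)$) the set of points whose $\omega$-limit set (resp. $\alpha$-limit set) lies in $\Lambda$.

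\begin{defi}
The flow is \textbf{Morse-Smale} if its nonwandering set consists of finitely many hyperbolic fixed points and hyperbolic closed orbits $\Lambda_1,\dots,\Lambda_K$, and if
$$T_xM=T_xW^u(\Lambda_i)+T_xW^s(\Lambda_j)\qquad\text{whenever }x\in W^u(\Lambda_i)\cap W^s(\Lambda_j).$$
\end{defi}

Limit sets are connected and nonwandering, so every $x\in M$ lies in one of these intersections. Let
$$E^\pm_x:=\Big\{v\in T_xM:\ \lim_{t\to\pm\infty}|d_x\varphi^t(v)|=0\Big\}.$$
We use the stable manifold theorem in the following form (see~\cite[Ch.~2 and~3]{PdM} and \cite[Th.~4.1]{HPS}). Let $\Lambda$ be a hyperbolic closed orbit of period $\tau$, or a hyperbolic fixed point, in which case we take $\tau=1$. Then $W^s(\Lambda)$ is fibered by the $\varphi^\tau$-invariant immersed submanifolds $W^{ss}(p)$, $p\in\Lambda$. Each of them is attracted to $p$ by $\varphi^\tau$ and is tangent at $p$ to the contracting subspace of $d_p\varphi^\tau$. Moreover, $T_xW^s(\Lambda)=T_xW^{ss}(p)+\IR V(x)$ for $x\in W^{ss}(p)$.

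In an adapted metric, the differential of $\varphi^\tau$ along $W^{ss}(p)$ has norm less than $1$ near $p$. Hence $T_xW^{ss}(p)\subset E_x^+$. The same holds for unstable manifolds after reversing time, so a Morse-Smale flow satisfies
\begin{equation}\label{e:transversality}
\boxed{\forall x\in M,\qquad T_xM=E^+_x+E^-_x+\IR V(x).}
\end{equation}

\begin{rema}
From now on we only use~\eqref{e:transversality}. This property also holds for Axiom~A flows with strong transversality, so the proof below gives~\cite[Th.~2]{Me} as well.
\end{rema}

\section{Lifted dynamics on the cotangent space}\label{s:cotangent}

For a covector $\rho\in T_x^*M$, set $\Phi^t\rho:=\rho\circ(d_x\varphi^t)^{-1}\in T^*_{\varphi^t(x)}M$. This defines a flow on $T^*M$ which is linear in the fibers and preserves the closed conical set
$$\Sigma:=\{\rho\in T^*M:\ \rho(V)=0\}.$$

\begin{lemm}[No bounded orbit]\label{l:bounded}
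If $\rho\in\Sigma$ and $\sup_{t\in\IR}|\Phi^t\rho|<\infty$, then $\rho=0$.
\end{lemm}

\begin{proof}
Let $x$ be the base point of $\rho$. For $v\in E_x^\pm$, we have $\rho(v)=(\Phi^t\rho)(d_x\varphi^t(v))$, and this tends to $0$ as $t\to\pm\infty$. Thus $\rho$ vanishes on $E_x^+$, on $E_x^-$ and on $V(x)$. By~\eqref{e:transversality}, it is zero.
\end{proof}

Compactness makes this statement uniform.

\begin{lemm}[Growth in the past or in the future]\label{l:growth}
For every $\lambda>0$, there is $T>0$ such that, for all nonzero $\rho\in\Sigma$ and all $t,t'\geq T$,
$$\max\big(|\Phi^{-t}\rho|,\,|\Phi^{t'}\rho|\big)>\lambda|\rho|.$$
\end{lemm}

\begin{proof}
Otherwise there are unit covectors $\rho_p\in\Sigma$ and times $t_p,t_p'\to+\infty$ such that the function $\tau\mapsto|\Phi^\tau\rho_p|$ is at most $\lambda$ at both ends of $I_p=[-t_p,t'_p]$. Let $\mu_p\geq1$ be its maximum on $I_p$, reached at $\tau_p$.

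If $\mu_p$ is bounded along a subsequence, then a limit point of $\rho_p$ along this subsequence is a unit covector of $\Sigma$ with bounded orbit. If $\mu_p\to+\infty$, then the distance from $\tau_p$ to the ends of $I_p$ tends to infinity, because the flow changes norms by a bounded factor in bounded time. In this case, a limit point of $\mu_p^{-1}\Phi^{\tau_p}\rho_p$ is a unit covector of $\Sigma$ whose orbit is bounded by $1$. Both cases contradict Lemma~\ref{l:bounded}.
\end{proof}

\section{Construction of an escape function}\label{s:escape}

\subsection{The graph of Fourier modes}

Fix finitely many charts $\kappa_i$ of $M$, with a trivialization of $\cE$ over the domain of each. In these domains, fix compact sets $Z_i$ whose interiors cover $M$. We arrange that $\kappa_i(Z_i)\subset(-\pi,\pi)^n$. There is $L\geq1$ such that
\begin{equation}\label{e:L}
L^{-1}|\xi|\leq|d_x(\xi\cdot\kappa_i)|\leq L|\xi|\qquad\text{for all } i,\ x\in Z_i,\ \xi\in\IR^n.
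\end{equation}
Let $T$ be given by Lemma~\ref{l:growth} for $\lambda=2L^2$. The charts and the constants $L,T$ will not change.

For each $\delta>0$, choose finitely many real functions $\theta_a\in\mathcal C^\infty(M)$ with $\sum_a\theta_a^2=1$, such that the support $S_a$ of $\theta_a$ has diameter at most $\delta$ and lies in one of the $Z_i$. We attach the corresponding chart and trivialization to the index $a$, and we denote this chart by $\kappa_a$. A \emph{mode} is a pair $\alpha=(a,\xi)$ with $\xi\in\IZ^n$. We write
$$|\alpha|:=|\xi|,\qquad f_\alpha:=\xi\cdot\kappa_a.$$
Given two modes $\alpha=(a,\xi)$ and $\beta=(b,\eta)$, consider the phase
$$\Psi_{\beta\alpha}(t,x):=f_\alpha(x)-f_\beta(\varphi^t(x)),$$
which is defined near the compact set
$$D_{ba}:=\{(t,x)\in[T,T+1]\times S_a:\ \varphi^t(x)\in S_b\}.$$
With $y=\varphi^t(x)$, its derivatives are
\begin{equation}\label{e:dphase}
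\partial_t\Psi_{\beta\alpha}=-d_yf_\beta(V),\qquad d_x\Psi_{\beta\alpha}=d_xf_\alpha-\Phi^{-t}(d_yf_\beta).
\end{equation}

\begin{defi}\label{d:arrow}
We write $\alpha\to\beta$ if, at some point of $D_{ba}$,
$$|\partial_t\Psi_{\beta\alpha}|+|d_x\Psi_{\beta\alpha}|<\delta\,(|\alpha|+|\beta|).$$
\end{defi}

As the inequality is strict, $\alpha\to\beta$ implies $|\alpha|+|\beta|>0$.

\subsection{A preliminary lemma}

\begin{lemm}[No local maximum]\label{l:nopeak}
If $\delta$ is small enough, then $\alpha\to\beta\to\gamma$ implies $\max(|\alpha|,|\gamma|)>2|\beta|$.
\end{lemm}

\begin{proof}
Suppose that, along a sequence $\delta\to0$, there are modes $\alpha\to\beta\to\gamma$ with $|\alpha|\leq2|\beta|$ and $|\gamma|\leq2|\beta|$. Write $\beta=(b,\eta)$. We have $\eta\neq0$, since $|\alpha|+|\beta|>0$. Let $(t,x)$ and $(t',y')$ be points at which Definition~\ref{d:arrow} is satisfied for the first and the second arrow. Both $y:=\varphi^t(x)$ and $y'$ belong to $S_b$. Set
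$$\rho:=\frac{d_yf_\beta}{|\beta|},\qquad\rho':=\frac{d_{y'}f_\beta}{|\beta|}.$$
By~\eqref{e:L} and~\eqref{e:dphase},
$$|\rho|\geq L^{-1},\qquad|\rho(V)|\leq3\delta,\qquad|\Phi^{-t}\rho|\leq2L+3\delta,\qquad|\Phi^{t'}\rho'|\leq2L+3C\delta,$$
where $C$ bounds the fiberwise norm of $\Phi^\tau$ for $\tau\in[T,T+1]$ and is independent of $\delta$.

Pass to a subsequence along which the chart $\kappa_b$ is fixed and $t$, $t'$, $y$, $\eta/|\eta|$ converge. The distance between $y$ and $y'$ is at most $\delta$, so $\rho$ and $\rho'$ have the same limit $\rho_\infty$. This limit lies in $\Sigma$, it satisfies $|\rho_\infty|\geq L^{-1}$, and for the limiting times $t_\infty,t'_\infty\geq T$ we have
$$\max\big(|\Phi^{-t_\infty}\rho_\infty|,\,|\Phi^{t'_\infty}\rho_\infty|\big)\leq2L\leq2L^2|\rho_\infty|.$$
This contradicts the choice of $T$.
\end{proof}

We now fix such a $\delta$, together with the functions $\theta_a$.

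\subsection{The escape function}

\begin{lemm}[Escape function]\label{l:escape}
There is an integer valued function $G$ on the set of modes such that $2^{|G(\alpha)|}\leq2(1+|\alpha|)$ for all $\alpha$, and
$$\boxed{\beta\to\gamma\quad\Longrightarrow\quad G(\gamma)<G(\beta).}$$
\end{lemm}

\begin{proof}
Let $\ell(\alpha)$ be the least integer $\ell\geq0$ with $|\alpha|<2^\ell$. Then $\ell(\alpha)=0$ if and only if $|\alpha|=0$, and otherwise $|\alpha|<2^{\ell(\alpha)}\leq2|\alpha|$. In particular, $|\alpha|>2|\beta|$ implies $\ell(\alpha)>\ell(\beta)$.

Call a mode $\beta$ \emph{outgoing} if there is an arrow $\alpha\to\beta$ with $\ell(\alpha)\leq\ell(\beta)$, and set
$$G(\beta):=\begin{cases}-\ell(\beta)&\text{if $\beta$ is outgoing,}\\ \phantom{-}\ell(\beta)&\text{otherwise.}\end{cases}$$
The bound on $|G|$ is clear. Let $\beta\to\gamma$. There are three cases.
\begin{itemize}
\item If $\beta$ is outgoing, then Lemma~\ref{l:nopeak} forces $\ell(\gamma)>\ell(\beta)$. Hence $\gamma$ is outgoing too, and $G(\gamma)=-\ell(\gamma)<-\ell(\beta)=G(\beta)$.
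\item If neither mode is outgoing, then $\ell(\gamma)<\ell(\beta)$, since $\gamma$ would otherwise be outgoing. This is the required inequality.
\item If only $\gamma$ is outgoing, then $G(\beta)-G(\gamma)=\ell(\beta)+\ell(\gamma)$, which is positive because $|\beta|+|\gamma|>0$.\qedhere
\end{itemize}
\end{proof}

\section{Anisotropic spaces of sequences}\label{s:spaces}

\subsection{Definition of the spaces}

For $s\geq0$, let $\cH_s$ be the Hilbert space of families $u=(u_\alpha)$ of vectors of $\IC^r$, indexed by the modes, such that
$$\boxed{\|u\|_s^2:=\sum_\alpha2^{2sG(\alpha)}|u_\alpha|^2<\infty.}$$
Thus $\cH_0=\ell^2$. Using for each mode $\alpha=(a,\xi)$ the trivialization attached to $a$, we define
$$(\bF\psi)_\alpha:=\frac1{(2\pi)^n}\int\theta_a\,e^{-if_\alpha}\,\psi\;d\kappa_a,\qquad\bS u:=\sum_{\alpha}\theta_a\,e^{if_\alpha}\,u_\alpha,$$
where $d\kappa_a$ is the Lebesgue measure in the chart. The vectors $(\bF\psi)_{(a,\xi)}$ are the Fourier coefficients of $\theta_a\psi$, viewed as a function on the torus $\IR^n/2\pi\IZ^n$. Fourier inversion and $\sum_a\theta_a^2=1$ give $\bS\bF=\Id$. By Parseval's identity and the bound on $|G|$, the maps
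$$\bF:H^s\to\cH_s\qquad\text{and}\qquad\bS:\cH_s\to H^{-s}$$
are bounded for every $s\geq0$.

\subsection{Averaging in time}

Choose a smooth function $\chi\geq0$ with support in $(T,T+1)$ and with integral $1$. Set
$$A(z):=\int\chi(t)e^{-tz}U_t\,dt,\qquad Q(z):=\int_0^{T+1}\Big(1-\int_0^t\chi\Big)e^{-tz}U_t\,dt.$$
These are entire families of bounded operators on every $H^s$. For $\re z>c$, the group property gives $A(z)R(z)=\int_0^{+\infty}\big(\int_0^t\chi\big)e^{-tz}U_t\,dt$. In other words,
\begin{equation}\label{e:renewal}
(\Id-A(z))R(z)=Q(z).
\end{equation}
Put $\bA(z):=\bF A(z)\bS:\cH_0\to\cH_0$ and $\omega(z):=\max_{t\in[T,T+1]}|e^{-tz}|$. There is a constant $C_0$ such that
\begin{equation}\label{e:L2}
\|A(z)\|_{L^2\to L^2}\leq C_0\,\omega(z),\qquad\|\bA(z)\|_{\cH_0\to\cH_0}\leq C_0\,\omega(z).
\end{equation}
We regard $\bA(z)$ as a matrix whose entries $\bA_{\beta\alpha}(z)$ are $r\times r$ blocks.

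\begin{lemm}[Non-stationary phase]\label{l:phase}
For every integer $q\geq0$, there is $C_q$ such that, for all $z\in\IC$ and all modes with $\alpha\not\to\beta$,
$$|\bA_{\beta\alpha}(z)|\leq C_q\,(1+|z|)^q\,\omega(z)\,(1+|\alpha|+|\beta|)^{-q}.$$
\end{lemm}

\begin{proof}
Insert~\eqref{e:group} in the definition of $\bA(z)$ and change variables by $y=\varphi^t(x)$. This gives
$$\bA_{\beta\alpha}(z)=\iint e^{i\Psi_{\beta\alpha}(t,x)}\,e^{-tz}g_{ba}(t,x)\,d\kappa_a(x)\,dt,$$
where $g_{ba}$ is the product of $(2\pi)^{-n}\chi(t)\theta_a(x)\theta_b(\varphi^t(x))$, of the matrix of $B(t,x)$ and of a Jacobian. It is smooth, it is supported in $D_{ba}$, and it depends only on the pair $(a,b)$, which takes finitely many values.

Let $h:=|\alpha|+|\beta|$. The bound is trivial if $h=0$, so assume $h\geq1$. The real functions $h^{-1}\Psi_{\beta\alpha}$ are bounded in $\mathcal C^\infty$ on a fixed neighborhood of $D_{ba}$. Since $\alpha\not\to\beta$, the norm of their gradient in $(t,x)$ is bounded from below on $D_{ba}$ by a fixed multiple of $\delta$. Integrating by parts $q$ times along this gradient~\cite[Th.~7.7.1]{Ho}, we bound the integral by a constant times $h^{-q}\|e^{-tz}g_{ba}\|_{\mathcal C^q}$. The last norm is $O((1+|z|)^q\omega(z))$.
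\end{proof}

\subsection{Triangular form}

Split the matrix as $\bA(z)=\bN(z)+\bK(z)$, where $\bN(z)$ keeps the entries with $G(\beta)<G(\alpha)$ and $\bK(z)$ keeps the others.

\framed{
\begin{prop}[Small plus compact]\label{p:triangular}
Let $s\geq1$ be an integer. The matrix $\bN(z)$ is bounded on $\cH_s$, the matrix $\bK(z)$ is Hilbert-Schmidt on $\cH_s$, and
$$\|\bN(z)\|_{\cH_s\to\cH_s}\leq\frac{C_0\,\omega(z)}{2^s-1},\qquad\|\bK(z)\|_{\mathrm{HS}}\leq C'_s\,(1+|z|)^{2s+n+1}\,\omega(z).$$
Here $C_0$ is the constant of~\eqref{e:L2}, which does not depend on $s$.
\end{prop}}

\begin{proof}
Let $\Pi_j$ be the projection onto the modes with $G=j$. Then $\bN=\sum_{d\geq1}\bN_d$, where $\bN_d:=\sum_{j\in\IZ}\Pi_{j-d}\bA\Pi_j$. By orthogonality and~\eqref{e:L2},
$$\|\bN_du\|_s^2=\sum_j2^{2s(j-d)}\|\Pi_{j-d}\bA\Pi_ju\|_0^2\leq2^{-2sd}\,C_0^2\,\omega(z)^2\,\|u\|_s^2.$$
Taking square roots and summing over $d\geq1$ gives the first bound.

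By Lemma~\ref{l:escape}, the entries kept in $\bK$ all satisfy $\alpha\not\to\beta$, so Lemma~\ref{l:phase} applies to them. We take $q=2s+n+1$ and use the bound on $|G|$:
$$\|\bK\|_{\mathrm{HS}}^2=\sum_{\alpha,\beta}2^{2s(G(\beta)-G(\alpha))}|\bK_{\beta\alpha}|^2\leq C(1+|z|)^{2q}\omega(z)^2\sum_{\alpha,\beta}(1+|\alpha|+|\beta|)^{4s-2q}.$$
The last sum converges because $2q-4s>2n$.
\end{proof}

The matrix $\bA(z)$ thus defines a bounded operator on $\cH_s$. It agrees with $\bF A(z)\bS$ on $\cH_s\cap\cH_0$, since the truncations of a sequence in this intersection converge in both norms. Its entries are entire and its norm is locally bounded in $z$, so it is an entire family of operators on $\cH_s$.

\subsection{Proof of Theorem~\ref{t:resolvent}}

Recall the analytic Fredholm theorem~\cite[Th.~C.8]{DZ19}: if a holomorphic family of Fredholm operators on a connected open subset of $\IC$ is invertible at one point, then its inverse is meromorphic, with singular Laurent coefficients of finite rank.

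Given $\sigma>0$, choose an integer $s$ with $2^s-1>C_0e^{(T+1)\sigma}$. For $\re z>-\sigma$, Proposition~\ref{p:triangular} gives $\|\bN(z)\|<1$ on $\cH_s$. Hence $\Id-\bA(z)$ is the sum of an invertible operator and a compact one, and it is Fredholm. For real $z>0$ we have $\omega(z)=e^{-Tz}$. So, for all large real $z$, the norms of $\bA(z)$ on $\cH_s$ and of $A(z)$ on $L^2$ are less than $1$. In particular the Fredholm theorem applies, and
$$\boxed{\tilde R(z):=\bS\,(\Id-\bA(z))^{-1}\,\bF\,Q(z):H^s\to H^{-s}}$$
is meromorphic on $\re z>-\sigma$, with singular coefficients of finite rank.

It remains to identify $\tilde R$ with $R$. Let $z$ be real and large as above, and let $\psi\in H^s$. The sections $A(z)^pQ(z)\psi$ belong to $H^s$, and $\bF$ maps $H^s$ into $\cH_s\cap\cH_0$. Since $\bS\bF=\Id$, induction on $p$ gives $\bA(z)^p\bF Q(z)\psi=\bF A(z)^pQ(z)\psi$. Summing the two Neumann series and using~\eqref{e:renewal}, we get
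$$\tilde R(z)\psi=\sum_{p\geq0}\bS\bF A(z)^pQ(z)\psi=(\Id-A(z))^{-1}Q(z)\psi=R(z)\psi.$$
By the identity theorem, $\tilde R=R$ on $\re z>c$.\qed

\subsection{Proof of Theorems~\ref{t:main1} and~\ref{t:main2}}

Take $\cE=\Lambda^kT^*M\otimes\IC$ and $P=\cL_V$, so that $U_t=\varphi^{-t*}$. For $\re z>c$,
$$\hat C_{\psi_1,\psi_2}(z)=\langle R(z)\psi_1,\psi_2\rangle,$$
where $\langle\cdot,\psi_2\rangle=\int_M\cdot\wedge\psi_2$ is continuous on every $H^{-s}$. By Theorem~\ref{t:resolvent}, the function $\hat C_{\psi_1,\psi_2}$ continues meromorphically to each half-plane $\re z>-\sigma$. Its poles there are among those of $R(z)$, which have no accumulation point in this half-plane and do not depend on $(\psi_1,\psi_2)$. As $\sigma$ is arbitrary, Theorem~\ref{t:main1} follows.

Now let $z_0\in\cR_k(V)$, and take $\sigma>0$ with $\re z_0>-\sigma$. Then $R(z)$ has a pole of some order $m\geq1$ at $z_0$. Near this point,
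$$R(z)=\sum_{l=1}^m\frac{R_l}{(z-z_0)^l}+\text{holomorphic},$$
where the operators $R_l:H^s\to H^{-s}$ have finite rank. For smooth $\psi$ we have $(P+z)e^{-tz}U_t\psi=-\partial_t(e^{-tz}U_t\psi)$. Hence $(P+z)R(z)\psi=\psi$ for $\re z>c$, and this identity in $H^{-s-1}$ persists under continuation. Comparing the coefficients of $(z-z_0)^{-l}$ gives, on smooth forms,
$$R_{l+1}=-(P+z_0)R_l\qquad(1\leq l\leq m),\qquad\text{with }R_{m+1}:=0.$$
Let $\pi_{z_0}^{(k)}$ be the restriction of $R_1$ to $\Omega^k(M)$. On smooth forms, we obtain
$$R_l=(-1)^{l-1}(P+z_0)^{l-1}\pi_{z_0}^{(k)}\qquad\text{and}\qquad(P+z_0)^m\pi_{z_0}^{(k)}=0.$$
Pairing the Laurent expansion of $R(z)\psi_1$ with $\psi_2$ proves Theorem~\ref{t:main2}.\qed

\end{document}
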